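\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\map}[3]{#1\colon #2 \to #3}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathbb{G}}

\title[A separable space of universal disposition]{A separable quasi-Banach space of universal disposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A space $X$ is of universal disposition for finite-dimensional normed spaces if, whenever
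  $E\subseteq F$ are such spaces, every isometric embedding of $E$ into $X$ extends to an isometric
  embedding of $F$. No separable Banach or Fr\'echet space has this property, which is why the
  Gurari\u{\i} space and its analogues are defined by approximate extensions. We show that for every
  $0<p<1$ there is a separable $p$-Banach space which has the exact property. More generally, a
  separable $p$-Banach space of universal disposition for finite-dimensional $q$-normed spaces
  exists if and only if $p<q$. Our space carries an equivalent invariant metric for which it is
  exactly ultrahomogeneous, and its countable power, suitably graded, is of universal disposition
  for finite-dimensional graded Fr\'echet spaces. We also prove that no separable example can have
  a locally convex topology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Urysohn \cite{Ury} constructed a complete separable metric space such that every isometric embedding
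of a finite metric space into it extends isometrically to any larger finite metric space.
Gurari\u{\i} \cite{Gur}, in connection with Mazur's problem on rotations, considered the linear
version of this property. He called a space $X$ \emph{of universal disposition} for
finite-dimensional normed spaces if it satisfies the following condition.
\begin{enumerate}
\item[(U)] If $E\subseteq F$ are finite-dimensional normed spaces, then each linear isometric
  embedding $\map eEX$ extends to a linear isometric embedding $\map fFX$.
\end{enumerate}
He showed that a separable Banach space cannot satisfy (U), and he constructed a separable Banach
space $\GG$ of \emph{almost} universal disposition, where $f$ is allowed to distort the norm by a
factor arbitrarily close to $1$. The isometric uniqueness of $\GG$ is due to Lusky \cite{Lus}; an
elementary proof was found by Kubi\'s and Solecki \cite{KS}. For non-separable Banach spaces
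satisfying (U) we refer to \cite{ACC}.

The same pattern has since appeared in two larger classes of spaces. Cabello S\'anchez,
Garbuli\'nska-W\k{e}grzyn and Kubi\'s \cite{CGK} constructed, for $0<p\leq 1$, a separable
$p$-Banach space $\GG_p$ of almost universal disposition for finite-dimensional $p$-normed spaces.
The corresponding exact property forces the density to be at least the continuum, by results of
Ben~Yaacov and Henson \cite{BYH} and of Haydon, see Theorem~\ref{thm:BYH} below. Bargetz, K\k{a}kol
and Kubi\'s \cite{BKK} equipped $\GG^\N$ with semi-norms making it of almost universal disposition
for finite-dimensional graded Fr\'echet spaces, and they proved that no separable Fr\'echet space has
the exact property. Kawach and L\'opez-Abad \cite{KL} later obtained this space as a Fra\"iss\'e
limit.

We show that separability and exact extensions are nevertheless compatible. Our main result
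(Theorem~\ref{thm:main}) states that \emph{for every $0<p<1$ there is a separable $p$-Banach space
$\UU$ satisfying} (U). A $p$-norm satisfies the triangle inequality up to the factor $2^{1/p-1}$.
Thus the error in Gurari\u{\i}'s theorem can be removed from the embeddings, at the price of an
arbitrarily small error in the triangle inequality of the ambient space. In fact we settle the
question for all exponents $p,q\in(0,1]$: \emph{a separable $p$-Banach space of universal disposition
for finite-dimensional $q$-normed spaces exists if and only if $p<q$.}

We also obtain the exact form of the main theorem of \cite{BKK}: with a suitable increasing sequence
of $p$-semi-norms, $\UU^\N$ is of universal disposition for finite-dimensional graded Fr\'echet
spaces (Theorem~\ref{thm:graded} and Proposition~\ref{prop:power}). The space $\UU$ has an equivalent
invariant metric for which it is a linear counterpart of the Urysohn space, in the sense that it is
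unique and exactly ultrahomogeneous (Proposition~\ref{prop:unique}). It follows that every separable
Banach space embeds isometrically into $\UU$ in such a way that all linear isometries between its
finite-dimensional subspaces extend to linear isometries of $\UU$ onto itself
(Theorem~\ref{thm:universal}). Finally, we prove that the loss of local convexity is unavoidable
(Proposition~\ref{prop:notconvex}), which strengthens the negative results of \cite{Gur} and
\cite{BKK}.

The quasi-norm of $\UU$ is not constructed directly. It is the gauge of the open unit ball of a
bounded, non-homogeneous $F$-norm $\rho$, which satisfies $\rho(tx)=o(|t|^p)$ as $t\to0$ for each
vector $x$, with no uniformity in $x$. This condition survives both amalgamation and completion.
Together with the boundedness of $\rho$, it makes a one-dimensional extension depend, up to a small
error, only on a compact set of distances. Urysohn's method of successive corrections then applies.

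\section{Preliminaries}

The scalar field $\K$ is either $\mathbb{R}$ or $\mathbb{C}$. For $0<p\leq1$, a \emph{$p$-semi-norm}
is a non-negative, absolutely homogeneous function satisfying
$\norm{x+y}^p\leq\norm{x}^p+\norm{y}^p$. The terms $p$-norm, $p$-normed space and $p$-Banach space
have their usual meaning. A $q$-semi-norm is also a $p$-semi-norm for every $p\leq q$.

A \emph{graded $p$-space} is a vector space with a fixed sequence
$\norm{\cdot}_1\leq\norm{\cdot}_2\leq\ldots$ of $p$-semi-norms which separates points, and with the
topology given by this sequence. Complete graded $1$-spaces are the graded Fr\'echet spaces of
\cite{BKK}. An \emph{isometric embedding} is a linear map which preserves the $p$-norm or, in the
graded case, each term of the sequence.

\begin{defi}
  A space $X$ is \emph{of universal disposition} for a class of finite-dimensional spaces if, for
  every $F$ in the class and every subspace $E\subseteq F$ (including $E=\{0\}$), each isometric
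  embedding $E\to X$ extends to an isometric embedding $F\to X$.
\end{defi}

The following obstruction was proved by Ben~Yaacov and Henson \cite{BYH} for $q=1$. An argument of
Haydon, presented in \cite[Section~4]{CGK}, gives it for all $q$. We use it only to see that our
results are sharp.

\begin{theorem}\label{thm:BYH}
  Let $0<q\leq1$ and let $X$ be a $q$-Banach space containing a two-dimensional Hilbert space $H$.
  Assume that for every three-dimensional $q$-normed space $F\supseteq H$ the inclusion of $H$ into
  $X$ extends to an isometric embedding of $F$. Then the density of $X$ is at least the continuum.
\end{theorem}

From now until the end of Section~\ref{sec:unique} we fix $0<p<q\leq1$. All the spaces we construct
depend on these two numbers. Condition (U) corresponds to $q=1$.

\begin{defi}
  A function $\map{\rho}{X}{[0,1]}$ on a vector space $X$ is \emph{admissible} if for all $x,y\in X$
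  \begin{enumerate}
  \item[(A1)] $\rho(x+y)\leq\rho(x)+\rho(y)$;
  \item[(A2)] if $\rho(x)<1$, then $\rho(tx)\leq\max\{|t|^p,|t|^q\}\,\rho(x)$ for all $t\in\K$;
  \item[(A3)] $\rho(tx)=o(|t|^p)$ as $t\to0$.
  \end{enumerate}
  If $\rho$ vanishes only at $0$, we call $(X,\rho)$ an \emph{admissible space} and equip it with
  the metric $\rho(x-y)$. A linear map $T$ between admissible spaces is a \emph{$\rho$-embedding} if
  $\rho(Tx)=\rho(x)$ for all $x$, and it is \emph{non-expansive} if $\rho(Tx)\leq\rho(x)$ for all $x$.
\end{defi}

An admissible function satisfies $\rho(0)=0$ and $\rho(tx)\leq\rho(x)$ for $|t|\leq1$, so $\rho(tx)$
is a non-decreasing function of $|t|$. Its kernel is a linear subspace, and the quotient by the
kernel is an admissible space. The basic example is $\rho(x)=\min\{1,\norm{x}^q\}$, where
$\norm{\cdot}$ is a $q$-semi-norm. The \emph{gauge} of an admissible function $\rho$ is
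\[
\norm{x}=\inf\{r>0\colon\rho(x/r)<1\}.
\]
Clearly, $\rho$-embeddings preserve gauges.

\begin{lemma}\label{lem:gauge}
  The gauge of an admissible function is a $p$-semi-norm and
  \begin{equation}\label{eq:gauge}
    \min\{1,\norm{x}^q\}\leq\rho(x)\leq\norm{x}^p .
  \end{equation}
  In particular, $\rho(x)=1$ if and only if $\norm{x}\geq1$. The completion of an admissible space
  is admissible, and it is a $p$-Banach space under its gauge.
\end{lemma}

\begin{proof}
  The set $B=\{x\colon\rho(x)<1\}$ is balanced and absorbing. If $x,y\in B$ and $s,t\geq0$ satisfy
  $s^p+t^p=1$, then $\rho(sx+ty)\leq s^p\rho(x)+t^p\rho(y)<1$. Hence $B$ is $p$-convex and its gauge
  is a $p$-semi-norm. If $\norm{x}<r\leq1$, then $x/r\in B$, so $\rho(x)\leq r^p$ by (A2). This gives
  the upper estimate, which is trivial for $\norm{x}\geq1$. If $\rho(x)<1$, then $tx\in B$ for each
  $t\geq1$ with $t^q\rho(x)<1$. Therefore $\norm{x}^q\leq\rho(x)$, which gives the lower estimate.

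  By \eqref{eq:gauge}, an admissible space has the same completion for $\rho$ as for its gauge.
  Conditions (A1), (A2) and \eqref{eq:gauge} pass to the completion by continuity. In particular,
  the extended $p$-norm is the gauge of the extended function $\rho$. If $x$ lies in the completion
  and $y$ in the original space, then
  \[
  \rho(tx)\leq\rho(ty)+|t|^p\norm{x-y}^p .
  \]
  Thus $\limsup_{t\to0}\rho(tx)/|t|^p\leq\norm{x-y}^p$, and (A3) follows by letting $y\to x$.
\end{proof}

The next lemma provides enough admissible functions. Here the assumption $p<q$ is essential.

\begin{lemma}\label{lem:majorant}
  Let $\eps>0$ and let $\map{\omega}{(0,\infty)}{[0,1]}$ satisfy $\omega(s)\leq\eps s^p$ for all $s$
  and $\omega(s)=o(s^p)$ as $s\to0$. For $s\geq0$ put
  \[
  \widehat\omega(s)=\min\Bigl\{1,\ \sup_{r>0}\,\omega(r)\min\{(s/r)^p,(s/r)^q\}\Bigr\}.
  \]
  Then $\widehat\omega$ is non-decreasing, $\omega(s)\leq\widehat\omega(s)\leq\eps s^p$ for $s>0$, and
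  $x\mapsto\widehat\omega(\norm{x})$ is admissible for every $q$-semi-norm $\norm{\cdot}$.
\end{lemma}

\begin{proof}
  Monotonicity and the two estimates are immediate. For fixed $r$, the function
  $h_r(s)=\min\{(s/r)^p,(s/r)^q\}$ is an increasing concave function of $s^q$ vanishing at $0$, so
  $x\mapsto h_r(\norm{x})$ is subadditive. Moreover $h_r(ts)\leq\max\{t^p,t^q\}h_r(s)$ for $t\geq0$.
  Both properties pass to the supremum, and after truncation they give (A1) and (A2). For every
  $r_0>0$ we have
  \[
  \frac{\widehat\omega(s)}{s^p}\leq
  \max\Bigl\{\sup_{r\leq r_0}\frac{\omega(r)}{r^p},\ \eps\Bigl(\frac{s}{r_0}\Bigr)^{q-p}\Bigr\}.
  \]
  Letting first $s\to0$ and then $r_0\to0$, we obtain (A3).
\end{proof}

The following proposition will allow us to pass from admissible functions back to homogeneous norms.

\begin{prop}\label{prop:transfer}
  Let $\norm{\cdot}_1\leq\norm{\cdot}_2\leq\ldots$ be a finite or infinite sequence of $q$-semi-norms
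  on a vector space $Y$. Let $E\subseteq Y$ be a finite-dimensional subspace and let
  $\rho_1\leq\rho_2\leq\ldots$ be admissible functions on $E$ such that the gauge of $\rho_n$ is the
  restriction of $\norm{\cdot}_n$. Then they extend to admissible functions
  $\rho_1'\leq\rho_2'\leq\ldots$ on $Y$ such that the gauge of $\rho_n'$ is $\norm{\cdot}_n$.
\end{prop}

\begin{proof}
  Put $\omega_0(s)=\min\{1,s^q\}$ and
  \[
  \omega_n(s)=\max\bigl\{\omega_{n-1}(s),\ \sup\{\rho_n(x)\colon x\in E,\ \norm{x}_n\leq s\}\bigr\}.
  \]
  By \eqref{eq:gauge} we have $\omega_n(s)\leq s^p$. Choose $x_1,\dots,x_m\in E$ whose classes form a
  basis of $E/\ker\rho_n$. There is a constant $C$ such that the coordinates of the class of any
  $x\in E$ are bounded by $C\norm{x}_n$. Hence the supremum above is at most $\sum_i\rho_n(Csx_i)$,
  and (A3) gives, by induction, $\omega_n(s)=o(s^p)$.

  By Lemma~\ref{lem:majorant}, the functions $\sigma_n(y)=\widehat{\omega_n}(\norm{y}_n)$ are
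  admissible on $Y$. They increase with $n$, they satisfy
  $\min\{1,\norm{y}_n^q\}\leq\sigma_n(y)\leq\norm{y}_n^p$, and $\sigma_n\geq\rho_n$ on $E$. Define
  \[
  \rho_n'(y)=\inf_{x\in E}\{\rho_n(x)+\sigma_n(y-x)\}.
  \]
  These functions are subadditive and increase with $n$. Since $\rho_n'\leq\sigma_n$, they take values
  in $[0,1]$ and satisfy (A3). If $\rho_n'(y)<1$, the infimum may be taken over those $x$ for which
  both summands are smaller than $1$, and applying (A2) to each summand gives (A2) for $\rho_n'$.
  From $\sigma_n\geq\rho_n$ on $E$ we get $\rho_n'=\rho_n$ on $E$. Finally,
  \[
  \rho_n(x)+\sigma_n(y-x)\geq\min\{1,\norm{x}_n^q\}+\min\{1,\norm{y-x}_n^q\}\geq\min\{1,\norm{y}_n^q\}.
  \]
  Thus $\min\{1,\norm{y}_n^q\}\leq\rho_n'(y)\leq\norm{y}_n^p$. Consequently $\rho_n'(y)<1$ exactly when
  $\norm{y}_n<1$, so the gauge of $\rho_n'$ is $\norm{\cdot}_n$.
\end{proof}

\section{Separable spaces of universal disposition}

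In \cite{BKK} the grading of $\GG^\N$ is obtained by iterating a universal operator, constructed in
\cite{CGK}, which has an approximate lifting property. We follow this scheme, so we first construct
an operator with an exact lifting property. The reader interested only in condition (U) may take
$W=\{0\}$ below.

Fix a separable complete admissible space $W$. A \emph{$W$-space} is an admissible space $X$ together
with a non-expansive operator $\map{\pi}{X}{W}$. We use the letters $\rho$ and $\pi$ for all
$W$-spaces, and $\norm{\cdot}$ for their gauges. A \emph{$W$-embedding} is a $\rho$-embedding $f$
such that $\pi\circ f=\pi$. Subspaces and completions of $W$-spaces are $W$-spaces. We begin with a
variant of the amalgamation lemma used in \cite{KS,CGK,BKK}.

\begin{lemma}\label{lem:amalgam}
  Let $X$ and $Y$ be $W$-spaces, let $\map uVX$ and $\map vVY$ be linear maps on a vector space $V$,
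  and let $\sigma$ be an admissible function on $V$ such that
  \[
  |\rho(uz)-\rho(vz)|\leq\sigma(z)\quad\text{and}\quad\rho(\pi uz-\pi vz)\leq\sigma(z)
  \qquad(z\in V).
  \]
  Then there are a $W$-space $Z$ and $W$-embeddings $\map iXZ$, $\map jYZ$ such that $Z=i(X)+j(Y)$
  and $\rho(iuz-jvz)\leq\sigma(z)$ for all $z\in V$.
\end{lemma}

\begin{proof}
  On $X\oplus Y$ we define $\pi(x,y)=\pi x+\pi y$ and
  \[
  \rho(x,y)=\min\Bigl\{1,\ \inf_{z\in V}\{\rho(x-uz)+\rho(y+vz)+\sigma(z)\}\Bigr\}.
  \]
  This function is subadditive, and it satisfies (A3) because $\rho(x,y)\leq\rho(x)+\rho(y)$. If
  $\rho(x,y)<1$, we may restrict the infimum to those $z$ for which all three summands are smaller
  than $1$, and (A2) follows. For every $z\in V$ we have
  \[
  \rho(x-uz)+\rho(vz)+\sigma(z)\geq\rho(x-uz)+\rho(uz)\geq\rho(x).
  \]
  Hence $\rho(x,0)=\rho(x)$, and in the same way $\rho(0,y)=\rho(y)$. Clearly
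  $\rho(uz,-vz)\leq\sigma(z)$. The identity
  \[
  \pi(x,y)=\pi(x-uz)+\pi(y+vz)+(\pi uz-\pi vz)
  \]
  shows that $\rho(\pi(x,y))\leq\rho(x,y)$. We let $Z$ be the quotient of $X\oplus Y$ by $\ker\rho$,
  with the canonical maps $i$ and $j$.
\end{proof}

Taking $\sigma=0$, we see that any two $W$-spaces can be amalgamated over a common subspace.

Let $E$ be a finite-dimensional $W$-space. By a \emph{point over $E$} we mean a vector $a$ in some
$W$-space containing $E$. For two points $a,b$ over $E$, possibly in different spaces, we put
\[
d_E(a,b)=\max\Bigl\{\norm{\pi a-\pi b}^p,\
\sup_{x\in E,\ t\neq0}\frac{|\rho(x+ta)-\rho(x+tb)|}{|t|^p}\Bigr\}.
\]
The numerator is at most $\rho(ta)+\rho(tb)$, so $d_E$ is finite by \eqref{eq:gauge}. It is a
pseudometric. If $d_E(a,b)=0$, then $x+ta\mapsto x+tb$ is a well-defined $W$-embedding of $E+\K a$
which is the identity on $E$. We need three properties of $d_E$.

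\begin{lemma}\label{lem:separable}
  There is a countable family of points over $E$ which is $d_E$-dense among all points over $E$.
\end{lemma}

\begin{proof}
  Consider the locally compact, second countable space $L=E\times(\K\setminus\{0\})$. A point $a$
  over $E$ defines a continuous function
  \[
  \varphi_a(x,t)=\frac{\rho(x+ta)-\rho(x)}{|t|^p},\qquad(x,t)\in L.
  \]
  We have $|\varphi_a(x,t)|\leq\rho(ta)/|t|^p$. This bound tends to $0$ as $t\to0$ by (A3), and also
  as $|t|\to\infty$ because $\rho\leq1$. If $|t|\leq T$ and $\norm{x}^p\geq1+T^p\norm{a}^p$, then
  $\rho(x+ta)=\rho(x)=1$, so $\varphi_a(x,t)=0$. Therefore $\varphi_a\in C_0(L)$. Now
  $d_E(a,b)=\max\{\norm{\pi a-\pi b}^p,\norm{\varphi_a-\varphi_b}_\infty\}$, and every subset of the
  separable metric space $W\times C_0(L)$ is separable.
\end{proof}

\begin{lemma}\label{lem:close}
  Let $X$ and $Y$ be $W$-spaces containing $E$, let $\eps>0$, and let $a\in X$ and $b\in Y$ satisfy
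  $d_E(a,b)\leq\eps$. Then there are a $W$-space $Z\supseteq Y$ and $a'\in Z$ such that
  $d_E(a,a')=0$ and $\rho(a'-b)\leq\eps$.
\end{lemma}

\begin{proof}
  The function $\omega(s)=\min\{1,\eps s^p,\rho(sa)+\rho(sb)\}$ satisfies the assumptions of
  Lemma~\ref{lem:majorant}. For $x\in E$ and $t\neq0$ we have
  \[
  |\rho(x+ta)-\rho(x+tb)|\leq\omega(|t|)\quad\text{and}\quad\rho(t\pi a-t\pi b)\leq\omega(|t|).
  \]
  Hence we may apply Lemma~\ref{lem:amalgam} to $V=E\oplus\K$ with
  \[
  u(x,t)=x+ta,\qquad v(x,t)=x+tb,\qquad\sigma(x,t)=\widehat\omega(|t|).
  \]
  Since $\sigma(x,0)=0$, the resulting embeddings $i$ and $j$ agree on $E$. Moreover
  $\rho(ia-jb)\leq\widehat\omega(1)\leq\eps$. We identify $Y$ with $j(Y)$ and set $a'=ia$.
\end{proof}

The third property says that $d_E$ is stable under small perturbations of $E$.

\begin{lemma}\label{lem:perturb}
  Let $X$ be a $W$-space and let $X_0\subseteq X_1\subseteq\ldots$ be finite-dimensional subspaces
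  whose union is dense in $X$. Let $E\subseteq X$ be finite-dimensional, let $a$ be a vector in a
  $W$-space containing $X$, and let $0<\eps\leq1$. Then there is $n$ such that for all $b\in X$
  \[
  d_{X_n}(a,b)\leq\eps/4\implies d_E(a,b)\leq\eps.
  \]
\end{lemma}

\begin{proof}
  By (A3) there is $0<s\leq1$ such that $\rho(ta)\leq\eps|t|^p/4$ for $|t|\leq s$. Put $T=\eps^{-1/p}$
  and $R=1+(T/s)^p$. The set $K=\{x\in E\colon\norm{x}^p\leq R\}$ is compact, so there is $n$ such
  that for every $x\in K$ some $x'\in X_n$ satisfies $\rho(x-x')\leq\eps s^p/4$.

  Assume that $d_{X_n}(a,b)\leq\eps/4$. Then $\norm{\pi a-\pi b}^p\leq\eps$. Using the vector
  $0\in X_n$, we also get $\rho(tb)\leq\eps|t|^p/2$ for $|t|\leq s$. In particular $\rho(sa)<1$ and
  $\rho(sb)<1$, whence $\norm{a},\norm{b}\leq1/s$. Fix $x\in E$ and $t\neq0$, and let
  $D=|\rho(x+ta)-\rho(x+tb)|$. We have to show that $D\leq\eps|t|^p$.

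  If $|t|\leq s$, then $D\leq\rho(ta)+\rho(tb)\leq\eps|t|^p$. If $|t|\geq T$, then
  $D\leq1\leq\eps|t|^p$. Now let $s\leq|t|\leq T$. If $x\notin K$, then $x+ta$ and $x+tb$ both have
  gauge at least $1$, so $D=0$. If $x\in K$, we choose $x'\in X_n$ as above and obtain
  \[
  D\leq2\rho(x-x')+|\rho(x'+ta)-\rho(x'+tb)|\leq\frac{\eps s^p}{2}+\frac{\eps|t|^p}{4}\leq\eps|t|^p.
  \qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:operator}
  There is a separable complete $W$-space $U(W)$ with the following property. For every separable
  $W$-space $Y$ and every finite-dimensional subspace $E\subseteq Y$, each $W$-embedding
  $\map eE{U(W)}$ extends to a $W$-embedding $\map fY{U(W)}$. That is, the diagram
  \[
  \begin{tikzcd}
    E \arrow{r}{e} \arrow[hookrightarrow]{d} & U(W) \arrow{d}{\pi}\\
    Y \arrow[dashed]{ru}{f} \arrow[swap]{r}{\pi} & W
  \end{tikzcd}
  \]
  can be completed by a $\rho$-embedding $f$.
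\end{theorem}

\begin{proof}
  We construct finite-dimensional $W$-spaces $\{0\}=X_0\subseteq X_1\subseteq\ldots$ as follows. As
  soon as $X_n$ is defined, we fix a $d_{X_n}$-dense sequence $(a_{n,k})_k$ of points over $X_n$,
  using Lemma~\ref{lem:separable}. At step $m$ we treat a pair $(n,k)$ with $n\leq m$, in such an order
  that every pair is eventually treated, and we let $X_{m+1}$ be an amalgam of $X_m$ and
  $X_n+\K a_{n,k}$ over $X_n$. Let $U=U(W)$ be the completion of $\bigcup_nX_n$. It is a separable
  $W$-space by Lemma~\ref{lem:gauge}, and for each $n$ the vectors of $U$ are $d_{X_n}$-dense among
  the points over $X_n$.

  We claim that for \emph{every} finite-dimensional $E\subseteq U$ the vectors of $U$ are $d_E$-dense
  among the points over $E$. Indeed, let $a$ be a point over $E$ and let $0<\eps\leq1$. After
  amalgamating over $E$, we may assume that $a$ lies in a $W$-space containing $U$. Take $n$ from
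  Lemma~\ref{lem:perturb} and $b\in U$ with $d_{X_n}(a,b)\leq\eps/4$. Then $d_E(a,b)\leq\eps$.

  Next we show that for such $E$ and $a$ there is $b\in U$ with $d_E(a,b)=0$. We choose $b_k\in U$,
  $k\geq0$, such that
  \begin{equation}\label{eq:cauchy}
    d_E(a,b_k)\leq2^{-k}\quad\text{and}\quad\rho(b_{k+1}-b_k)\leq2^{-k+1}.
  \end{equation}
  The claim provides $b_0$. Given $b_k$, Lemma~\ref{lem:close} yields a vector $a'$ in a $W$-space
  containing $U$ such that $d_E(a,a')=0$ and $\rho(a'-b_k)\leq2^{-k}$. Applying the claim to
  $E'=E+\K b_k$, we find $b_{k+1}\in U$ with $d_{E'}(a',b_{k+1})\leq2^{-k-1}$. As $E\subseteq E'$, we
  have $d_E(a,b_{k+1})\leq2^{-k-1}$. Taking $x=-b_k$ and $t=1$ in the definition of $d_{E'}$, we get
  \[
  \rho(b_{k+1}-b_k)\leq\rho(a'-b_k)+2^{-k-1}\leq2^{-k+1}.
  \]
  This proves \eqref{eq:cauchy}. The sequence $(b_k)$ converges to some $b\in U$. Passing to the
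  limit for fixed $x\in E$ and $t\in\K$, we obtain $\rho(x+tb)=\rho(x+ta)$ and $\pi b=\pi a$.

  We have shown that a $W$-embedding of a finite-dimensional subspace of $Y$ into $U$ can always be
  extended to one more vector. Adding the terms of a dense sequence one at a time, we extend $e$ to a
  dense subspace of $Y$, and then to $Y$ by the completeness of $U$.
\end{proof}

We put $\UU=U(\{0\})$. By Lemma~\ref{lem:gauge}, it is a separable $p$-Banach space under its gauge.
We are ready to prove the main result.

\begin{theorem}\label{thm:main}
  Let $Y$ be a separable $q$-normed space and let $E\subseteq Y$ be a finite-dimensional subspace.
  Then every isometric embedding of $E$ into the separable $p$-Banach space $\UU$ extends to an
  isometric embedding of $Y$. In particular, $\UU$ is of universal disposition for
  finite-dimensional $q$-normed spaces, and it satisfies {\rm(U)}.
\end{theorem}

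\begin{proof}
  Let $\map eE\UU$ be an isometric embedding. Then $\rho\circ e$ is an admissible function on $E$
  whose gauge is the given $q$-norm. By Proposition~\ref{prop:transfer}, it extends to an admissible
  function on $Y$ whose gauge is the $q$-norm of $Y$. In this way $Y$ becomes a separable admissible
  space and $e$ becomes a $\rho$-embedding. Theorem~\ref{thm:operator} extends $e$ to a
  $\rho$-embedding $\map fY\UU$. Since $f$ preserves gauges, it is an isometric embedding.
\end{proof}

We turn to graded spaces. A \emph{graded admissible space} is a vector space with a sequence
$\rho_1\leq\rho_2\leq\ldots$ of admissible functions which separates points. Their gauges make it a
graded $p$-space, and we use the corresponding topology. A \emph{$\rho$-embedding} between such spaces
is a linear map preserving every $\rho_n$.

Let $U_0=\{0\}$ and $U_n=U(U_{n-1})$, with the operators $\map{\pi_n}{U_n}{U_{n-1}}$ given by
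Theorem~\ref{thm:operator}. We define
\[
\UU_\infty=\Bigl\{x\in\prod_{n\geq1}U_n\colon\pi_{n+1}x_{n+1}=x_n\text{ for all }n\Bigr\},
\qquad\rho_n(x)=\rho(x_n).
\]
The functions $\rho_n$ increase because the operators $\pi_n$ are non-expansive. Being closed in the
product, $\UU_\infty$ is a separable complete graded admissible space.

\begin{theorem}\label{thm:graded}
  Let $E$ be a finite-dimensional subspace of $Y$.
  \begin{enumerate}
  \item[$(1)$] If $Y$ is a separable graded admissible space, then every $\rho$-embedding
    $E\to\UU_\infty$ extends to a $\rho$-embedding $Y\to\UU_\infty$.
  \item[$(2)$] If $Y$ is a separable graded $q$-space, then every isometric embedding
    $E\to\UU_\infty$ extends to an isometric embedding $Y\to\UU_\infty$.
  \end{enumerate}
  In particular, the separable complete graded $p$-space $\UU_\infty$ is of universal disposition for
  finite-dimensional graded Fr\'echet spaces.
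\end{theorem}

\begin{proof}
  (1) Let $Y_0=\{0\}$ and $Y_n=Y/\ker\rho_n$. These are separable admissible spaces, and the canonical
  maps $\map{c_n}{Y_n}{Y_{n-1}}$ are non-expansive. Let $E_n$ be the image of $E$ in $Y_n$. The given
  map induces $\rho$-embeddings $\map{e_n}{E_n}{U_n}$ such that $\pi_ne_n=e_{n-1}c_n$ on $E_n$.

  Start with $f_0=0$, and suppose that $\map{f_{n-1}}{Y_{n-1}}{U_{n-1}}$ is a $\rho$-embedding
  extending $e_{n-1}$. The operator $f_{n-1}c_n$ makes $Y_n$ a $U_{n-1}$-space, and then $e_n$ is a
  $U_{n-1}$-embedding. By Theorem~\ref{thm:operator}, $e_n$ extends to a $\rho$-embedding
  $\map{f_n}{Y_n}{U_n}$ with $\pi_nf_n=f_{n-1}c_n$. The map $y\mapsto(f_n(y+\ker\rho_n))_{n\geq1}$ is
  the required extension.

  (2) Let $\map eE{\UU_\infty}$ be an isometric embedding. By Proposition~\ref{prop:transfer}, the
  functions $\rho_n\circ e$ extend to an increasing sequence of admissible functions on $Y$ whose
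  gauges are the given $q$-semi-norms. The extension provided by (1) preserves these gauges.
\end{proof}

\section{Uniqueness and Universality}\label{sec:unique}

In this section we show that $\UU$ and $\UU_\infty$, together with their admissible functions, are
unique and exactly ultrahomogeneous. When we speak of universal disposition for (graded) admissible
spaces, all embeddings are understood to be $\rho$-embeddings.

\begin{prop}\label{prop:unique}
  Let $X$ and $Y$ be separable complete admissible spaces of universal disposition for
  finite-dimensional admissible spaces, and let $E\subseteq X$ be a finite-dimensional subspace.
  Then every $\rho$-embedding $E\to Y$ extends to a $\rho$-embedding of $X$ onto $Y$. The same holds
  for graded admissible spaces.
\end{prop}

\begin{proof}
  The argument is the same in both cases. Let $(x_n)$ and $(y_n)$ be dense sequences in $X$ and $Y$,
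  and let $h_0$ be the given map. Suppose that $h_{n-1}$ is a $\rho$-embedding of a finite-dimensional
  subspace of $X$ into $Y$. Using the universal disposition of $Y$, we extend it so that its domain
  contains $x_n$. Using that of $X$, we then extend the inverse of this extension so that its domain
  contains $y_n$. Inverting again, we get a $\rho$-embedding $h_n$ with finite-dimensional domain
  which extends $h_{n-1}$. The union of the maps $h_n$ has dense domain and dense range. By
  completeness it extends to a $\rho$-embedding of $X$ onto $Y$.
\end{proof}

Taking $E=\{0\}$ gives uniqueness. Taking $X=Y=\UU$, we see that every linear map between
finite-dimensional subspaces of $\UU$ which preserves the invariant metric $\rho(x-y)$ extends to a
linear bijection of $\UU$ preserving this metric. We can now identify the topological vector space
$\UU_\infty$.

\begin{prop}\label{prop:power}
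  The space $\UU_\infty$ is linearly homeomorphic to $\UU^\N$.
\end{prop}

\begin{proof}
  Applying Theorem~\ref{thm:operator} to $U_{n-1}$-spaces on which $\pi=0$, we see that the closed
  subspace $\ker\pi_n$ of $U_n$ is of universal disposition for finite-dimensional admissible spaces.
  By Proposition~\ref{prop:unique} it is isometric to $\UU$. Applying the same theorem to $Y=U_{n-1}$
  with the identity operator and to $E=\{0\}$, we get a $\rho$-embedding $\map{s_n}{U_{n-1}}{U_n}$ such
  that $\pi_ns_n$ is the identity. With the convention $x_0=0$, the map
  \[
  \UU_\infty\to\prod_{n\geq1}\ker\pi_n,\qquad x\mapsto(x_n-s_nx_{n-1})_{n\geq1}
  \]
  is linear and continuous. It has a continuous inverse, which sends $(z_n)$ to the sequence defined
  recursively by $x_n=z_n+s_nx_{n-1}$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:graded} with $E=\{0\}$ already show that our spaces are
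isometrically universal. The embeddings can be chosen with a much stronger property, whose statement
involves only homogeneous norms.

\begin{theorem}\label{thm:universal}
  Every separable $q$-Banach space is isometric to a subspace $X$ of $\UU$ such that each linear
  isometry between finite-dimensional subspaces of $X$ extends to a linear isometry of $\UU$ onto
  itself. The same holds for separable graded Fr\'echet spaces, with $\UU_\infty$ in place of $\UU$.
\end{theorem}

\begin{proof}
  Equip the given space with the admissible function $\min\{1,\norm{\cdot}^q\}$, whose gauge is the
  original $q$-norm, and let $X$ be its image under a $\rho$-embedding into $\UU$. On $X$ the function
  $\rho$ depends only on the norm. Hence a linear isometry between finite-dimensional subspaces of $X$
  is a $\rho$-embedding. By Proposition~\ref{prop:unique} it extends to a $\rho$-embedding of $\UU$
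  onto itself, and this map preserves the gauge. In the graded case we use the functions
  $\min\{1,\norm{\cdot}_n^q\}$ and Theorem~\ref{thm:graded}(1).
\end{proof}

\section{Final remarks}

We now let $p,q\in(0,1]$ be arbitrary and discuss the sharpness of our results.

\begin{prop}
  There is a separable $p$-Banach space of universal disposition for finite-dimensional $q$-normed
  spaces if and only if $p<q$.
\end{prop}

\begin{proof}
  For $p<q$ this is Theorem~\ref{thm:main}. If $p\geq q$, such a space would be a separable $q$-Banach
  space satisfying the assumptions of Theorem~\ref{thm:BYH}, which is impossible.
\end{proof}

Similarly, the space $\UU$ in Theorem~\ref{thm:universal} cannot be replaced by a separable Banach
space when $X=\mathcal{C}[0,1]$. Indeed, $X$ contains a copy of every three-dimensional normed
extension of the Euclidean plane, and isometries of the ambient space would move all these copies
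over one fixed plane, contradicting Theorem~\ref{thm:BYH}.

One might still hope for an example obtained by giving a Banach space an equivalent $p$-norm, or a
Fr\'echet space an equivalent sequence of $p$-semi-norms. The negative results of \cite{Gur,BKK} use
the convexity of the norms and do not exclude this. The following result does.

\begin{prop}\label{prop:notconvex}
  Let $X$ be a separable $p$-Banach space satisfying {\rm(U)}, or a separable complete graded
  $p$-space of universal disposition for finite-dimensional graded Fr\'echet spaces. Then $X$ is not
  locally convex.
\end{prop}

\begin{proof}
  In the first case we let all $\norm{\cdot}_n$ be equal to the $p$-norm of $X$. The set
  \[
  S=\{x\in X\colon\norm{x}_n=\norm{x}_1\text{ for all }n\}
  \]
  is closed and contains $0$. Given $x\in S$, we extend the inclusion of $\K x$ to the $\ell_1$-sum
  of $\K x$ and $\K$, endowed with a constant sequence of norms. This gives $f\in X$ such that
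  \begin{equation}\label{eq:corner}
    \norm{f}_n=1\quad\text{and}\quad\norm{x+tf}_n=\norm{x}_1+|t|\qquad(n\in\N,\ t\in\K).
  \end{equation}
  In particular, $x+tf\in S$.

  Suppose that $X$ is locally convex. Its topology is then given by semi-norms $\nu_1,\nu_2,\ldots$,
  and after rescaling we may assume that each of them is bounded above by some $\norm{\cdot}_n$. The
  metric $d(x,y)=\sum_k2^{-k}\min\{1,\nu_k(x-y)\}$ is complete, and $d(x,x+tf)\leq|t|$ for $x$ and $f$
  as in \eqref{eq:corner}. There is also a continuous semi-norm $\nu\geq\norm{\cdot}_1$.

  Choose a sequence $(x_k)$ whose real linear span is dense in $X$ and such that
  $\nu_j(x_k)\leq2^{-k}$ for $j\leq k$. Let $\mu$ be the product of the uniform probability measures
  on $[-1,1]$, and put
  \[
  \psi(x)=\int_{[-1,1]^\N}\nu\Bigl(x+\sum_k\xi_kx_k\Bigr)^2\,d\mu(\xi).
  \]
  The function $\psi$ is convex and locally Lipschitz with respect to $\nu$. By convexity and the
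  symmetry of $\mu$ we have $\psi\geq\nu^2$. For fixed $x$, the formula
  \[
  \Delta_x(h)=\lim_{t\to0^+}\frac{\psi(x+th)+\psi(x-th)-2\psi(x)}{t}
  \]
  defines a continuous semi-norm on $X$, regarded as a real space. By Fubini's theorem,
  $\psi(x+tx_k)$ has the form $\frac12\int_{t-1}^{t+1}\chi(s)\,ds$ with $\chi$ continuous, so it is
  differentiable in $t\in\mathbb{R}$. Hence $\Delta_x(x_k)=0$ for all $k$, and therefore $\Delta_x=0$.

  The continuous function $\Phi=\psi-\norm{\cdot}_1$ satisfies $\Phi\geq\nu^2-\nu\geq-1/4$. Ekeland's
  variational principle \cite{Eke} applies to every continuous function which is bounded below on a
  complete metric space. Applied to $\Phi$ on $(S,d)$, it gives $x\in S$ such that
  $\Phi(y)\geq\Phi(x)-d(x,y)/2$ for all $y\in S$. Take $f$ as in \eqref{eq:corner}. For $t>0$ we obtain
  \[
  \psi(x\pm tf)-\psi(x)\geq t-t/2=t/2.
  \]
  Thus $\Delta_x(f)\geq1$, a contradiction.
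\end{proof}

Recall that a space is \emph{transitive} if its surjective linear isometries act transitively on the
unit sphere. The space $\GG_p$ is almost transitive, and it is pointed out in \cite{CGK} that the
usual proof that $\GG$ is not transitive does not work for $p<1$. A category argument settles this
case too. It also shows the kind of behaviour near $t=0$ which condition (A3) is designed to avoid.

\begin{prop}
  A separable $p$-Banach space containing an isometric copy of $\ell_p^2$ is not transitive. In
  particular, $\GG_p$ is not transitive for any $0<p\leq1$.
\end{prop}

\begin{proof}
  Suppose that such a space $X$ is transitive. Then for every $x\in X$ there is a unit vector $f$
  with $\norm{x+tf}^p=\norm{x}^p+|t|^p$ for all $t$. If $(f_k)$ is dense in the unit sphere, it follows
  that the closed sets
  \[
  A_k=\{x\in X\colon\norm{x+tf_k}^p\geq\norm{x}^p+|t|^p/2\text{ for all }t\in\K\}
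  \]
  cover $X$. By the Baire theorem some $A_k$ has non-empty interior, so it contains two points $x$ and
  $y=x+sf_k$ with $s>0$. Then $\norm{y}>\norm{x}$ and $\norm{x}>\norm{y}$, which is absurd. The space
  $\GG_p$ contains every separable $p$-Banach space isometrically \cite{CGK}.
\end{proof}

\begin{rem}
  Our results do not answer Mazur's question whether every separable transitive Banach space is a
  Hilbert space, see \cite{CFR}, nor its version for quasi-Banach spaces. Proposition~\ref{prop:unique}
  concerns maps preserving $\rho$, and two unit vectors $x$ and $y$ of $\UU$ can be moved onto each
  other by such a map only when $\rho(tx)=\rho(ty)$ for all $t$. Likewise, we have proved uniqueness
  for the pair $(\UU,\rho)$, and we do not claim that condition (U) determines the quasi-norm alone.
\end{rem}

\end{document}
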